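\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Free}{Free}

\title{$H_\infty$ ring spectra with prescribed coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $H_\infty$ ring spectra whose underlying spectra admit no $A_4$ structure, and hence no $E_\infty$ structure, answering a question of Lawson. More generally, at every prime and for all $k \geq 3$ and $n \geq 1$, we give connective examples that are $A_k$ but admit no $A_{k+1}$ structure, and examples that are $E_n$ but admit no $E_{n+1}$ structure.
\end{abstract}

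\section{Introduction}

A homotopy associative product on a spectrum can be refined in stages,
\[
A_3,\ A_4,\ \ldots,\ A_\infty = E_1,\ E_2,\ \ldots,\ E_\infty,
\]
each carrying more coherence than the last. An $H_\infty$ structure \cite{h-infty} is the part of an $E_\infty$ structure that can be expressed in the homotopy category. It provides a homotopy commutative and associative product together with power operations, and one can ask how far along the sequence these carry us.

Noel \cite{noel} used the counterexample of Kraines and Lada to the transfer conjecture \cite{kraines-lada} to find an $H_\infty$ structure that does not lift to an $E_3$ structure. Lawson \cite{lawson-note} found coconnective $H_\infty$ structures whose failure to lift to $E_\infty$ structures is a form of the Hopf invariant one theorem. Johnson and Noel \cite{johnson-noel} treated the corresponding question for maps.

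The theorems of Noel and Lawson concern one chosen $H_\infty$ structure, and their spectra do admit other structures that are $E_\infty$: they are trivial square-zero extensions of the sphere and of $H\mb F_2$ respectively. Lawson asked whether a spectrum can admit an $H_\infty$ structure and no $E_\infty$ structure at all. He also recorded the folklore that an $H_\infty$ structure need not give an $A_4$ structure, and suggested looking for an obstruction among Toda brackets. We answer the question, and show that the underlying spectrum can be stopped at any step of the sequence.

\begin{thm}
\label{thm:main}
Let $p$ be a prime.
\begin{enumerate}
\item For every $k \geq 3$, there is a $p$-local $H_\infty$ ring spectrum whose multiplication extends to an $A_k$ structure, but whose underlying spectrum admits no $A_{k+1}$ structure.
\item For every $n \geq 1$, there is a $p$-local $H_\infty$ ring spectrum whose $H_\infty$ structure lifts to an $E_n$ structure, but whose underlying spectrum admits no $E_{n+1}$ structure.
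\end{enumerate}
These spectra are connective, with $\pi_0 = \mb Z_{(p)}$. They have finitely many nonzero homotopy groups, each finitely generated over $\mb Z_{(p)}$.
\end{thm}

The nonexistence statements allow any unit and any multiplication. The case $k=3$ gives an $H_\infty$ ring spectrum admitting no $A_4$ structure. This is best possible, because $H_\infty$ ring spectra are homotopy associative.

There are well-known spectra whose coherence is limited. The Moore spectrum $S/p$ is $A_{p-1}$ but not $A_p$ (see \cite{burklund} for the history), but it is not $H_\infty$. The spectrum $BP$ is not $E_\infty$ \cite{lawson-bp,senger}; we do not decide whether it is $H_\infty$. Our examples are built for the purpose.

The main difficulty is to control all multiplications at once. We do so by imposing a relation $\gamma x = \gamma'$ between a homotopy class $x$ and two elements of the stable stems. Every unital multiplication is linear over the stable stems, so this relation forces certain products with $x$ to be nonzero. (The device is in the spirit of Corner's construction of groups with prescribed endomorphisms \cite{corner}.) These products form a chain of Bocksteins with a nonzero Toda bracket, which in turn forces a $k$-fold Massey power of $x$ to be nonzero. For the first part of the theorem, we leave no room for this Massey power. For the second, we place it in a two-stage Postnikov system whose $k$-invariant is compatible with an $E_n$ structure and not with an $E_{n+1}$ structure.

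\section{$H_\infty$ structures}

We work in the $\infty$-category of $p$-local spectra. We write $S$ and $\mb Z$ for the $p$-local sphere and the $p$-local integers, and $H$ for $H\mb F_p$. Homology has coefficients in $\mb F_p$ unless others are shown. A spectrum is \emph{$m$-truncated} if its homotopy groups vanish above degree $m$. Graded spectra are graded by a nonnegative \emph{weight}, and we forget the grading by taking the wedge.

The free $E_n$ and $E_\infty$ rings on $X$ are
\[
\mb P_n X = \bigvee_{m \geq 0} D_{n,m} X \quad\text{and}\quad \mb P X = \bigvee_{m \geq 0} D_m X.
\]
An $H_\infty$ ring is an algebra $\xi\colon \mb P R \to R$ for the monad $\mb P$ on the homotopy category. We say that $\xi$ \emph{lifts} to a given $E_n$ structure if the action $\mb P_n R \to R$ is homotopic to the restriction of $\xi$. All of our $H_\infty$ structures come from the following observation.

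\begin{lem}
\label{lem:retract}
Suppose that $A$ is an $H_\infty$ ring and that $R \xrightarrow{i} A \to N$ is a split cofiber sequence of spectra. If $\mb P R \to \mb P A \to A \to N$ is null, then $R$ has a unique $H_\infty$ structure for which $i$ is an $H_\infty$ map.
\end{lem}

\begin{proof}
The map $\mb P R \to A$ factors uniquely through $i$ in the homotopy category. The unit and associativity laws hold after composing with the split monomorphism $i$, and so they hold.
\end{proof}

\begin{lem}
\label{lem:trivial}
Let $I$ be a nonunital $E_n$ algebra, $1 \leq n \leq \infty$, whose structure maps $D_{n,m} I \to I$ are null for $m \geq 2$. Then the action $\mb P_n(S \vee I) \to S \vee I$ on its unitalization is homotopic to the action on the trivial square-zero extension.
\end{lem}

\begin{proof}
The action is the composite of a map $\mb P_n(S \vee I) \to \mb P_n I$, which depends only on the spectrum $I$, with the map $\mb P_n I \to S \vee I$ assembled from the structure maps of $I$.
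\end{proof}

\section{Forced products}
\label{sec:forced}

Let $\ell = p^2$. Fix integers $k$, $a$, and $d$ with
\begin{equation}
\label{eq:parameters}
k \geq 3, \qquad a > k^2, \qquad d > (k+1)a, \qquad d \equiv 1 \pmod{2p-2}.
\end{equation}
In particular, $d$ is odd. Set
\[
b = k(d+1) - 2, \qquad e = a + k(d+1) - 1.
\]
Let $B = S \vee S^d$ be the trivial square-zero extension, graded so that the generator $x \in \pi_d B$ has weight $1$. Consider the Moore spectra
\[
M_0 = \Sigma^a S/\ell^k, \qquad M_j = \Sigma^{a + j(d+1) - 1} S/\ell \quad (1 \leq j \leq k).
\]
We write $w_j$ and $u_j$ for the bottom and top cells of $M_j$, so that $|w_k| = e$.

\begin{lem}
\label{lem:module}
There is a graded $B$-module $M$, with $M_j$ in weight $j$ for $0 \leq j \leq k$ and zero in other weights, such that in $H_* M$ we have
\begin{equation}
\label{eq:products}
x w_0 = \pm w_1, \qquad x u_j = \pm w_{j+1} \quad (1 \leq j < k).
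\end{equation}
\end{lem}

\begin{proof}
We construct modules $M^{(r)}$ with the corresponding properties for $(k,a) = (r,0)$, and take $M = \Sigma^a M^{(k)}$. Let $M^{(1)} = B \wedge S/\ell$. For $r \geq 2$ use the cofiber sequence
\[
S/\ell^{r-1} \to S/\ell^r \to S/\ell \to \Sigma S/\ell^{r-1}.
\]
Its second map has degree one on the bottom cell, and its third map carries the top cell to the bottom cell with degree $\pm 1$.

We have $B \simeq \Sigma^d \Hom(B,S)$ as $B$-modules, up to a shift in weight. Hence graded module maps $N \to B \wedge S/\ell^r$ correspond to maps of spectra $N_1 \to \Sigma^d S/\ell^r$. Take $N = \Sigma^d M^{(r-1)}$, with its weights raised by one. The first map of the cofiber sequence gives $N \to B \wedge S/\ell^r$, and we let $M^{(r)}$ be the cofiber. It has the stated terms. The module map $B \wedge S/\ell^r \to M^{(r)}$ shows that $x w_0 = \pm w_1$. The module map $M^{(r)} \to \Sigma N$ takes $u_1$ to $\pm w_0$ and is an equivalence in weights at least $2$, so the other formulas follow by induction.
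\end{proof}

Let $\Lambda = B \vee M$ be the trivial square-zero extension of $B$ by $M$, an $E_\infty$ ring. The relation we impose on it uses two elements of the stable stems. Write $i\colon S \to S/\ell^r$ for the bottom cell.

\begin{lem}
\label{lem:stems}
There are an integer $s \geq e+2$ and elements $\gamma \in \pi_s S$ and $\gamma' \in \pi_{s+d} S$ such that
\begin{enumerate}
\item $\gamma$ is not divisible by $p$, and
\item for all $r \geq 1$, the element $\gamma' i \in \pi_{s+d}(S/\ell^r)$ is not divisible by $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following facts about the Adams--Novikov spectral sequence of the sphere; see \cite{adams-j} and \cite[\S\S5.2--5.3]{ravenel}. For odd $p$ and $m > 0$, the group $\Ext^{1,(2p-2)m}$ is nonzero and consists of permanent cycles. For $p=2$, the group $\Ext^{1,4m}$ is cyclic of order at least $4$, and the permanent cycles in it have index at most $2$. In both cases there is an element of the corresponding stem whose class in $\Ext^1$ is not divisible by $\ell$.

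For odd $p$, the $\beta$-family gives nonzero stems $\pi_s S$ for arbitrarily large $s \equiv -2 \pmod{2p-2}$; see \cite{smith} for $p \geq 5$ and \cite{behrens-pemmaraju} for $p=3$. Then $2p-2$ divides $s+d+1$. For $p=2$, the stems in positive degrees $8m$ and $8m+2$ are nonzero \cite{adams-j}, and we choose a large $s$ of one of these forms so that $4$ divides $s+d+1$.

Choose $\gamma$ in $\pi_s S \setminus p\pi_s S$, and choose $\gamma'$ with class in $\Ext^1$ not divisible by $\ell$. Then $\gamma' i$ has nonzero class in $\Ext^1(BP_*/\ell^r)$, so it has filtration exactly $1$. Since $s$ is positive and even, $\gamma$ and all of its multiples have filtration at least $2$.
\end{proof}

Let $t = \gamma x - \gamma' \in \pi_{s+d}\Lambda$. We cone off $t$ in $E_\infty$ rings and truncate:
\[
\Gamma = \tau_{\leq 2(s+d)}\bigl(\Lambda \wedge_{\mb P(S^{s+d})} S\bigr).
\]
The relative smash product has a filtration with quotients $\Lambda \wedge D_m(S^{s+d+1})$. Therefore, as a spectrum, $\Gamma$ is the $2(s+d)$-truncation of the cofiber of $t\colon \Sigma^{s+d}\Lambda \to \Lambda$. In particular $\tau_{\leq s}\Gamma \simeq \tau_{\leq s}\Lambda$.

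Suppose that $L$ is connective and that $L \to \Lambda$ is a map of spectra with $e$-truncated fiber. Define
\[
\wh L = \Gamma \times_{\tau_{\leq s}\Lambda} \tau_{\leq s} L.
\]
This construction is functorial and has the following properties.
\begin{itemize}
\item The maps $L \to \Lambda$ and $\wh L \to \Gamma$ have the same fiber. Hence $L \to \wh L$ has $(s+d-1)$-connected cofiber, and so do $\mb P L \to \mb P \wh L$ and $\mb P_n L \to \mb P_n \wh L$.
\item If $L \to \Lambda$ is an $E_n$ map, then $\wh L$ is an $E_n$ ring and $L \to \wh L \to \Gamma$ are $E_n$ maps. This holds because truncation of connective spectra is a symmetric monoidal localization.
\item If $N$ is connective and $e$-truncated, and is mapped to $\Lambda$ by zero, then $\wh{L \vee N} \simeq \wh L \vee N$.
\end{itemize}

Let $\kappa\colon M \to M_k \to \Sigma^{e+1} H$ be the class dual to $u_k$, and let $\wt M$ be its fiber. This is obtained from $M$ by replacing $M_k$ with a spectrum $\wt M_k$ satisfying
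\[
H_e(\wt M_k;\mb Z) = \mb Z/p\ell, \qquad H_{e+1}(\wt M_k;\mb Z) = 0.
\]
We continue to write $w_k$ and $u_k$ for its two lowest cells. Our basic example is the spectrum
\[
R_0 = \wh{B \vee \wt M}.
\]
It is connective, with $\pi_0 R_0 = \mb Z$, and it has finitely many nonzero homotopy groups, all finitely generated. The fiber of $R_0 \to \Gamma$ is $\Sigma^e H$, so $\gamma x = \gamma' \cdot 1$ in $\pi_* R_0$.

\begin{prop}
\label{prop:forced}
Let $Y$ be a spectrum, let $R = R_0 \vee Y$, and let $\mu\colon R \wedge R \to R$ be any map having $1 \in \pi_0 R_0$ as a left unit up to homotopy. Then the products in $H_* R$ defined by $\mu$ satisfy \eqref{eq:products} after projection to $H_*\Gamma$.
\end{prop}

\begin{proof}
Fix $0 \leq j < k$, and write $\iota$ for the inclusion of $M_j$ into either $R$ or $\Lambda$. For dimension reasons, the composite
\[
\Sigma^d M_j \xrightarrow{x \wedge \iota} R \wedge R \xrightarrow{\mu} R \to \Gamma
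\]
lifts to a map $g\colon \Sigma^d M_j \to \Lambda$. We have
\[
\gamma \cdot \mu(x \wedge \iota) = \mu(\gamma x \wedge \iota) = \mu(\gamma' 1 \wedge \iota) = \gamma' \iota.
\]
Thus $\gamma g - \gamma'\iota$ becomes null in $\Gamma$. Its source has dimension less than $2(s+d)$, so it is already null in the cofiber of $t$, and equals $ty$ for some $y\colon M_j \to \Lambda$. That is,
\begin{equation}
\label{eq:tie}
\gamma(g - xy) = \gamma'(\iota - y),
\end{equation}
where $xy$ is formed using the product of $\Lambda$. We use subscripts for the components of $g$ and $y$ in the summands of $M$.

Let $\lambda$ be the degree of $y_j\colon M_j \to M_j$ on the bottom cell. Projecting \eqref{eq:tie} to $M_j$ and restricting to the bottom cell shows that $(1-\lambda)\gamma' i$ is divisible by $\gamma$. By Lemma~\ref{lem:stems}, $\lambda \equiv 1 \pmod p$. Hence $y_j$ induces the identity of $H_* M_j$.

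The component $y_{j+1}$ is null by connectivity. Projecting \eqref{eq:tie} to $M_{j+1}$ therefore gives $\gamma h = 0$, where
\[
h = g_{j+1} - x y_j\colon \Sigma^d M_j \to M_{j+1}.
\]
If $j=0$, the restriction of $h$ to the bottom cell is $\lambda' i$ for some $\lambda' \in \mb Z$, and $\lambda'\gamma i = 0$ in $\pi_*(S/\ell)$. If $j > 0$, then $h$ is the pinch map to the top cell followed by some $\lambda' i$. Since $\ell \not\equiv 2 \pmod 4$, the groups $\pi_*(S/\ell)$ are killed by $\ell$, and precomposition with the pinch map is injective on them. So again $\lambda'\gamma i = 0$.

In both cases $\lambda'\gamma \in \ell\pi_s S$, and so $p$ divides $\lambda'$. Thus $h$ vanishes on $w_0$ if $j=0$, and on $u_j$ if $j>0$. On these classes $g_{j+1}$ therefore agrees with multiplication by $x$ in $\Lambda$. In the degrees concerned $H_*\Gamma = H_*\Lambda = H_* M_{j+1}$, and the result follows.
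\end{proof}

\section{$A_k$ algebras}

Let $Y$ be a $(b-1)$-connected spectrum of finite type, and suppose that $R = R_0 \vee Y$ has an $A_{k+1}$ structure. The unit must generate $\pi_0 R = \mb Z$. After transporting the structure along a scalar self-equivalence, we may assume that the unit is $1$.

Model $H\mb Z \wedge R$ by a complex $C$ of finitely generated free $\mb Z$-modules whose differential is divisible by $p$. Through degree $e+1$, it is the direct sum of such a complex for $Y$ and a complex with basis $1$, $x$, $w_j$, $u_j$ ($0 \leq j \leq k$), with differential
\[
u_0 \mapsto \ell^k w_0, \qquad u_j \mapsto \ell w_j \quad (0 < j < k), \qquad u_k \mapsto p\ell w_k.
\]
The nonunital $A_{k+1}$ operad is cofibrant, so $C$ acquires operations $m_1, \ldots, m_{k+1}$ satisfying Stasheff's identities through arity $k+1$ \cite{stasheff}. Here $m_1$ is the differential, and $m_2$ induces the product on $C/p = H_* R$ up to sign.

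For $2 \leq j < k$, the complex $C$ is zero in degrees $j(d+1)-2$ and $j(d+1)-1$. Hence $m_j(x,\ldots,x) = 0$ for $j<k$, and $z = m_k(x,\ldots,x)$ is a cycle. We write
\[
\langle x \rangle^k \in H_b(R;\mb Z) = \pi_b Y
\]
for its class. If the structure is $A_\infty$, this is up to sign the $k$-fold Massey power of $x$ in the sense of Kraines \cite{kraines}. The same vanishing of $C$ shows that this Massey power has no indeterminacy.

\begin{prop}
\label{prop:massey}
For every $A_{k+1}$ structure on $R_0 \vee Y$, the class $\langle x \rangle^k \in \pi_b Y$ is nonzero. In particular, $R_0$ admits no $A_{k+1}$ structure.
\end{prop}

\begin{proof}
We use the sign convention of the bar construction, in which the $m_j$ are odd operations on the suspension of $C$ and $x$ is even. Put $\partial_j(v) = m_{j+1}(x,\ldots,x,v)$ for $0 \leq j \leq k$. This operator raises degree by $j(d+1)-1$. Stasheff's identities give
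\begin{equation}
\label{eq:square}
\sum_{i+j=r} \partial_i \partial_j = 0
\end{equation}
for $r<k$, while for $r=k$ the sum is $-m_2(z,-)$. Suppose that $z = m_1(y)$. Replacing $\partial_k$ by $\partial_k - m_2(y,-)$, we may then assume that \eqref{eq:square} also holds for $r=k$.

Let $V$ be the free module on $w_1, \ldots, w_k$. Discarding components in the complex of $Y$, which can occur only in the terms of total weight $k$, we obtain elements of $V$
\[
v_0 = \sum_{r=1}^k \partial_r w_0, \qquad v_j = \sum_{r=j}^k \partial_{r-j} u_j \quad (1 \leq j \leq k).
\]
In each sum the term indexed by $r$ is a multiple of $w_r$, for degree reasons. Similarly, for $j \geq 1$ we have $\partial_j u_0 = \lambda_j u_j$ with $\lambda_j \in \mb Z$, modulo the complex of $Y$. Applying \eqref{eq:square} to $u_0$ and summing over $1 \leq r \leq k$ gives
\begin{equation}
\label{eq:relation}
\ell^k v_0 + \lambda_1 v_1 + \cdots + \lambda_k v_k = 0.
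\end{equation}

By Proposition~\ref{prop:forced}, for $0 \leq j < k$ the element $v_j$ is congruent mod $p$ to $\pm w_{j+1}$ plus a combination of later basis elements. Thus $v_0, \ldots, v_{k-1}$ is a basis of $V$, and $V/(v_1,\ldots,v_k)$ is generated by $v_0$. By \eqref{eq:relation}, this quotient has order at most $\ell^k$. But the matrix of $v_1, \ldots, v_k$ is triangular with diagonal $\ell, \ldots, \ell, p\ell$, so the quotient has order $p\ell^k$. This is a contradiction.
\end{proof}

\begin{prop}
\label{prop:akexists}
The spectrum $R_0$ has an $H_\infty$ structure whose multiplication extends to an $A_k$ structure.
\end{prop}

\begin{proof}
The class $\kappa$ is adjoint to a map of $B$-modules
\[
M \to \Hom(B,\Sigma^{e+1}H) \simeq \Sigma^{e+1}H \vee \Sigma^{e+1-d}H.
\]
Let $M'$ be its fiber. Since $H^{e+1-d}(M) = 0$, there is an equivalence $M' \simeq \wt M \vee \Sigma^{e-d}H$ of spectra over $M$. The trivial square-zero extension $B \vee M'$ is an $E_\infty$ ring over $\Lambda$, so we obtain an $E_\infty$ ring
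\[
A = \wh{B \vee M'} \simeq R_0 \vee \Sigma^{e-d}H.
\]

To apply Lemma~\ref{lem:retract}, we must show that $\mb P R_0 \to A \to \Sigma^{e-d}H$ is null. By connectivity we may test this on $\mb P(B \vee \wt M) \simeq \mb P B \wedge \mb P \wt M$. Only the summand $\mb P B \wedge \wt M$ contributes, and on it the map factors through
\[
B \wedge \wt M \to M' \to \Sigma^{e-d}H.
\]
This is null on $S \wedge \wt M$. On $S^d \wedge \wt M$ it is a class in $H^{e-2d}(\wt M)$. This group is zero: since $k \geq 3$, the cells of $M_{k-2}$ have dimensions $e-2d-2$ and $e-2d-1$. Thus $R_0$ is an $H_\infty$ ring.

Its multiplication is obtained from that of $A$ by inclusion and retraction. These are maps under $S$ and over $\Gamma$, so they make $R_0$ an $A_2$ algebra in spectra over $\Gamma$. We extend this structure over $\Gamma$ one associahedron at a time, as in \cite{robinson,angeltveit}. Passing from $A_{j-1}$ to $A_j$ is a lifting problem along $R_0 \to \Gamma$, relative to the boundary of the associahedron and to the unit conditions. The fiber is $\Sigma^e H$, so the obstruction lies in
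\[
H^{e+1}\bigl(\Sigma^{j-2}(R_0/S)^{\wedge j}\bigr) = H^{e+3-j}\bigl((R_0/S)^{\wedge j}\bigr).
\]

We claim that this is zero for $3 \leq j \leq k$. In the relevant range the cells of $R_0/S$ are $x$ and the cells of the $M_i$. A cell of $M_i$ has dimension $a + id + \epsilon$ with $0 \leq \epsilon \leq \max(i,1)$. A product of $j$ cells, of total weight $i$ and with $m$ factors from $M$, therefore has dimension $id + ma + \epsilon$ with $0 \leq \epsilon \leq k^2$. Suppose that this equals
\[
e+3-j = kd + a + (k+2-j).
\]
By \eqref{eq:parameters}, $i=k$, $m=1$, and $\epsilon = k+2-j$. But then the single factor from $M$ lies in $M_{k+1-j}$, and $\epsilon \leq k+1-j$. So there are no such cells.
\end{proof}

Propositions~\ref{prop:massey} and \ref{prop:akexists} prove the first part of Theorem~\ref{thm:main}.

\section{Massey powers in $E_n$ algebras}

From now on $k = p^2$. In an $E_n$ algebra, a Massey power is the bottom cell of a larger family, which we now describe. For $1 \leq n \leq \infty$, let $\Free$ denote the free graded nonunital $E_n$ algebra functor, and let $X_n^1 = \Free(S^d)$ with $S^d$ in weight $1$. For $j \geq 2$, let $K_n^j$ be the weight $j$ part of $X_n^{j-1}$, and cone it off:
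\[
X_n^j = X_n^{j-1} \amalg_{\Free(K_n^j)} 0.
\]
Thus $X_n^j$ is $S^d$ in weight $1$ and vanishes in weights $2$ through $j$. These constructions are natural in $n$.

Let $C_n(j)$ be the space of ordered configurations of $j$ points in $\mb R^n$ modulo translation and positive scaling, and let
\[
N_n^j = C_n(j) \times_{\Sigma_j} (\mb R^d)^j.
\]

\begin{lem}
\label{lem:config}
For finite $n$, the spectrum $K_n^j$ is the suspension spectrum of the one-point compactification of $N_n^j$, compatibly with the inclusions $N_n^j \subset N_{n+1}^j$. The spectrum $K_\infty^j$ is the colimit of these.
\end{lem}

\begin{proof}
The colimit of the $X_n^j$ over $j$ is the trivial algebra $S^d$. Its derived indecomposables in weight $j$ are therefore $\Sigma K_n^j$. They are also the homotopy orbits of $\Sigma_j$ on $\mathrm{Bar}(F_n)(j) \wedge (S^d)^{\wedge j}$, where $\mathrm{Bar}(F_n)$ is the bar construction on the Fulton--MacPherson model $F_n$ of the nonunital $E_n$ operad.

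The space $\mathrm{Bar}(F_n)(j)$ is the suspension of the quotient of the Boardman--Vogt construction $WF_n(j)$ by its decomposables. The operad $F_n$ is cofibrant, so the natural map $WF_n \to F_n$ identifies this quotient, up to equivalence, with $F_n(j)/\partial F_n(j)$; see \cite{salvatore,ching-salvatore}. The latter is the one-point compactification of $C_n(j)$, on which $\Sigma_j$ acts freely away from the basepoint. All of this is natural for $F_n \to F_{n+1}$, and we obtain the case $n = \infty$ by taking colimits.
\end{proof}

The Fox--Neuwirth decomposition \cite{fox-neuwirth,blagojevic-ziegler} gives $K_n^j$ one cell of dimension $jd - 1 + \sum r_i$ for each sequence $(r_1,\ldots,r_{j-1})$ with $1 \leq r_i \leq n$. The unique bottom cell is $K_1^j = S^{j(d+1)-2}$. On chains, $X_1^j$ is the free differential graded algebra on a defining system for a Massey power. In particular, for a map from $X_1^{k-1}$ to an $A_\infty$ $H\mb Z$-algebra, the image of the sphere $K_1^k$ is the associated $k$-fold Massey power of the generator, up to sign.

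We abbreviate $K_n^k$ to $K_n$ and $N_n^k$ to $N_n$. Thus $K_1 = S^b$, and $K_n$ has dimension $b + (n-1)(k-1)$. For $n \geq 2$, the $(b+1)$-cells of $K_n$ consist of configurations on two parallel lines, containing $i$ and $k-i$ points. The boundary of such a cell is a sum over the $(i,k-i)$-shuffles. A shuffle changes the orientation by the $(d+1)$st power of its sign, and $d$ is odd, so the boundary is $\pm\binom{k}{i}$ times the bottom cell. These binomial coefficients have greatest common divisor $p$. Hence
\begin{equation}
\label{eq:bottom}
H_b(K_n;\mb Z) = \mb Z/p \qquad (2 \leq n \leq \infty).
\end{equation}
Let $U \in H^b(K_\infty)$ be the class dual to the bottom cell. We use the same name for its restrictions.

The next proof combines the Wu formula with the nonvanishing of an Euler class on configuration space. That nonvanishing is familiar from equipartition problems \cite{karasev-hubard-aronov,blagojevic-ziegler}.

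\begin{prop}
\label{prop:theta}
For each $n \geq 1$ there is a stable operation $\theta\colon H \to \Sigma^r HG$, where $G$ is $\mb F_p$ or $\mb Z$ and
\[
(n-1)(k-1) < r \leq n(k-1),
\]
such that $\theta U \neq 0$ in $H^{b+r}(K_{n+1};G)$ for arbitrarily large $d \equiv 1 \pmod{2p-2}$. For $n=1$ it is the integral Bockstein.
\end{prop}

\begin{proof}
Let $h$ be whichever of $n$ and $n-1$ is even. Choose $J$ with $p^J > h(k-1)$, and an arbitrarily large $m$ with
\[
m \equiv h/2 + 1 \pmod{p-1}, \qquad (p-1)m \equiv -h/2 \pmod{p^J}.
\]
Set $d = 2m - h - 1$, which is congruent to $1$ modulo $2p-2$.

Write $W$ for the reduced permutation representation of $\Sigma_k$, of dimension $k-1$, and for the associated vector bundles. The manifold $N = N_{h+1}$ has stable tangent bundle $(h+1+d)W = mW_{\mb C}$, so it is oriented. Its compactly supported cohomology is $H^* K_{h+1}$. The last $h$ coordinates of a configuration give a section of $hW$, with transverse zero set $N_1$. Since $hW = (h/2)W_{\mb C}$, the Chern classes $c_i$ of $W_{\mb C}$ satisfy
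\begin{equation}
\label{eq:euler}
\langle U c_{k-1}^{h/2}, [N] \rangle = \pm\langle U, [N_1] \rangle \neq 0.
\end{equation}

Let $P$ be the total Steenrod power, or the total Steenrod square if $p=2$. For an oriented bundle $V$, let $q(V)$ be the class by which $P$ multiplies the Thom class. If $y_i$ are the Chern roots of $W_{\mb C}$, then $q(W_{\mb C}) = \prod_i (1 + y_i^{p-1})$. The Adams operation $\psi^\lambda$ fixes $W_{\mb C}$ when $\lambda$ is prime to $k!$, and so $c_i = 0$ mod $p$ unless $p-1$ divides $i$. Taking $\zeta \in \overline{\mb F}_p$ with $\zeta^{p-1} = -1$, we find
\[
q(W_{\mb C}) = \prod_{\lambda \in \mb F_p^\times} \prod_i (1 + \lambda\zeta y_i) = \bar c^{\,p-1},
\qquad \bar c = \sum_i (-1)^i c_{i(p-1)}.
\]
The stable normal bundle $\nu$ of $N$ therefore has $q(\nu) = \bar c^{\,-(p-1)m}$. By the choice of $m$, this agrees with $\bar c^{\,h/2}$ through degree $h(k-1)$. Its component in that degree is $\pm c_{k-1}^{h/2}$.

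The Pontryagin--Thom collapse gives the Wu formula
\[
\langle P(\omega) q(\nu), [N] \rangle = \langle \omega, [N] \rangle
\]
for compactly supported classes $\omega$. Apply this to $\omega = P^{-1}U$, and let $\theta_h$ be the component of $P^{-1}$ of degree $h(k-1)$. By \eqref{eq:euler},
\[
\langle \theta_h U, [N_{h+1}] \rangle \neq 0.
\]
If $n=h$, we take $\theta = \theta_h$.

If $n = h+1$, we take $\theta$ to be $\theta_h$ followed by the integral Bockstein. The submanifold $N_n \subset N_{n+1}$ is the transverse zero set of a section of $W$. Its fundamental class in $H_*(K_{n+1};\mb Z)$ is thus Poincar\'e dual to the twisted Euler class of $W$. That class is torsion, since it is pulled back from $B\Sigma_k$. As $\theta_h U$ is nonzero on $[N_n]$, it cannot lift to an integral class on $K_{n+1}$. Hence $\theta U \neq 0$.
\end{proof}

\section{$E_n$ algebras}

Fix $n \geq 1$ and $a > \max(k^2, (n+1)k)$. Choose $\theta$ and $d > (k+1)a$ as in Proposition~\ref{prop:theta}, and carry out the constructions of Section~\ref{sec:forced}. Define $Y$ by the fiber sequence
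\[
Y \xrightarrow{\eta} \Sigma^b H \xrightarrow{\theta} \Sigma^{b+r} HG.
\]
It is $(b-1)$-connected and $e$-truncated. Our second example is
\[
R = R_0 \vee Y,
\]
which has the finiteness properties stated in Theorem~\ref{thm:main}.

\begin{prop}
\label{prop:enfails}
The spectrum $R$ admits no $E_{n+1}$ structure.
\end{prop}

\begin{proof}
Suppose that it has one, with unit normalized to be $1$. Let $T = \tau_{\leq a} S$, so that $T \wedge R$ is an $E_{n+1}$ ring. Below degree $kd$, its homotopy groups are those of $T \wedge (B \vee M)$. They are concentrated in the intervals $[0,a]$, $[d,d+a]$, and $[id+a, id+2a+k]$. For $2 \leq j < k$, the cells of $K_{n+1}^j$ lie in $[jd, jd+a)$, which misses these intervals. Hence $x$ extends to a map of nonunital $E_{n+1}$ algebras $X_{n+1}^{k-1} \to T \wedge R$.

Restrict this map to weight $k$ and project to $T \wedge Y$. Since $K_{n+1}$ has dimension less than $b+a$, the result lifts to a map
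\[
\phi\colon K_{n+1} \to Y.
\]
Using $X_1^{k-1} \to X_{n+1}^{k-1}$ and $T \to H\mb Z$, we see that the restriction of $\phi$ to $K_1 = S^b$ is $\pm\langle x \rangle^k \in \pi_b Y$. This is nonzero by Proposition~\ref{prop:massey}.

If $n=1$, then $Y = \Sigma^b H\mb Z$, and this contradicts \eqref{eq:bottom}. If $n \geq 2$, then $\eta$ is an isomorphism on $\pi_b$, so $\eta\phi$ is a nonzero multiple of $U$. Since $\theta\eta = 0$, this contradicts Proposition~\ref{prop:theta}.
\end{proof}

It remains to construct the structures on $R$. The class $\theta U$ vanishes on $K_n$ for dimension reasons, so we can choose a lift of $U$ to a map $K_n \to Y$. Form the pushouts
\[
X_n^{k-1} \amalg_{\Free(K_n)} \Free(Y)
\quad\text{and}\quad
X_\infty^{k-1} \amalg_{\Free(K_\infty)} \Free(\Sigma^b H),
\]
in graded nonunital $E_n$ and $E_\infty$ algebras respectively, and discard all weights above $k$. We obtain algebras
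\[
I_n = S^d \vee Y \quad\text{and}\quad I_\infty = S^d \vee \Sigma^b H,
\]
concentrated in weights $1$ and $k$. Their unitalizations $B_n$ and $B_\infty$ come with an $E_n$ map $B_n \to B_\infty$, given by $\eta$ in weight $k$, and an $E_\infty$ map $B_\infty \to B$.

\begin{lem}
\label{lem:null}
The structure maps $D_m I_\infty \to I_\infty$ and $D_{n,m} I_n \to I_n$ are null for $m \geq 2$.
\end{lem}

\begin{proof}
By weight, we need only consider $D_k S^d \to \Sigma^b H$ and $D_{n,k} S^d \to Y$. The first is null on $D_p D_p S^d$, because $I_\infty$ vanishes in weight $p$. The map $D_p D_p S^d \to D_k S^d$ is surjective in homology, since $\Sigma_p \wr \Sigma_p$ has index prime to $p$ in $\Sigma_k$. Hence the first map is null.

It follows that the second map lifts to the fiber $\Sigma^{b+r-1} HG$ of $\eta$. The configuration space of $k$ points in $\mb R^n$ is equivariantly equivalent to a complex of dimension $(n-1)(k-1)$ \cite{blagojevic-ziegler}. So $D_{n,k} S^d$ has dimension at most $kd + (n-1)(k-1) < b+r-1$, and the lift is null.
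\end{proof}

The new class in $B_\infty$ removes the obstruction to making $\wt M$ a module.

\begin{lem}
\label{lem:linear}
The map $\kappa\colon M \to \Sigma^{e+1} H$ lifts to a map of $B_\infty$-modules, where $B_\infty$ acts on $M$ through $B$ and on $\Sigma^{e+1}H$ through $S$.
\end{lem}

\begin{proof}
We must extend $\kappa$ over $S \wedge_{B_\infty} M$. As $H_{e+1} M$ is spanned by $u_k$, it suffices to show that $u_k$ has nonzero image in the homology of the weight $k$ part $(S \wedge_{B_\infty} M)_k$.

Let $M_+$ be the submodule of positive weights, with quotient $M_0$. The map $B_\infty \to B$ is an equivalence below weight $k$, so
\[
(S \wedge_{B_\infty} M_+)_k \simeq (S \wedge_B M_+)_k.
\]
The right side has a filtration starting with $M_k$, with quotients $\Sigma^{i(d+1)} M_{k-i}$ for $0 \leq i < k$. Each of these has dimension $e+1$, and so $u_k$ is nonzero in its homology. It remains to show that the connecting map
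\[
(S \wedge_{B_\infty} S)_k \wedge M_0 \to \Sigma(S \wedge_B M_+)_k
\]
is zero in homology. By naturality, it factors through $(S \wedge_B S)_k \wedge M_0$.

The reduced bar construction of an augmented $E_1$ algebra is the suspension of its derived indecomposables. As an $E_1$ algebra, $I_\infty$ agrees through weight $k$ with $X_1^{k-1} \amalg_{\Free(K_1)} \Free(\Sigma^b H)$. Therefore $(S \wedge_{B_\infty} S)_k \to (S \wedge_B S)_k$ is the suspension of the last map in the cofiber sequence
\[
S^b \xrightarrow{U} \Sigma^b H \to \Sigma^b H/S^b \to S^{b+1}.
\]
That map is zero in homology, because the first map is injective in homology.
\end{proof}

\begin{prop}
\label{prop:enexists}
The spectrum $R$ has an $H_\infty$ structure that lifts to an $E_n$ structure.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:linear}, $\wt M \to M$ is a map of $B_\infty$-modules. The trivial square-zero extension $\Lambda' = B_\infty \vee \wt M$ is then an $E_\infty$ ring over $\Lambda$. Define
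\[
\Lambda_n = B_n \times_{B_\infty} \Lambda', \qquad \Lambda'' = \Lambda' \times_S (S \vee Y),
\]
where $S \vee Y$ is the trivial square-zero extension. The first is an $E_n$ ring over $\Lambda$, with underlying spectrum $B \vee \wt M \vee Y$, and the second is an $E_\infty$ ring over $\Lambda$. Thus $R = \wh{\Lambda_n}$ is an $E_n$ ring, and we have $E_\infty$ rings
\[
\wh{\Lambda'} \simeq R_0 \vee \Sigma^b H, \qquad \wh{\Lambda''} \simeq R_0 \vee \Sigma^b H \vee Y.
\]
Let $i\colon R \to \wh{\Lambda''}$ be the map of spectra whose components are the $E_n$ map $R \to \wh{\Lambda'}$ and the projection $R \to Y$. It is a split monomorphism with cofiber $\Sigma^b H$.

We check the hypothesis of Lemma~\ref{lem:retract}. By connectivity, it suffices to show that $\mb P\Lambda_n \to \Lambda'' \to \Sigma^b H$ is null. The last map factors through the $E_\infty$ map from $\Lambda''$ to $B'' = B_\infty \times_S (S \vee Y)$, so the composite factors through
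\[
\mb P B_n \to \mb P B'' \to B'' \to \Sigma^b H.
\]
By Lemmas~\ref{lem:trivial} and \ref{lem:null}, the $H_\infty$ structure of $B''$ is that of the trivial square-zero extension of $S$ by $I_\infty \times Y$. The map $B_n \to B''$ is induced by a map of spectra $I_n \to I_\infty \times Y$, so it is an $H_\infty$ map when $B_n$ is also given the trivial square-zero structure. Hence $\mb P B_n \to B''$ factors through $B_n$, and it becomes null in the cofiber $\Sigma^b H$. We obtain an $H_\infty$ structure on $R$ for which $i$ is an $H_\infty$ map.

To see that this lifts to the $E_n$ structure, it suffices to show that $i$ commutes up to homotopy with the actions of $\mb P_n$ coming from the $E_n$ structures on $R$ and $\wh{\Lambda''}$. We check this after projecting to each of $\wh{\Lambda'}$ and $Y$. For the first, it holds because $R \to \wh{\Lambda'}$ and $\wh{\Lambda''} \to \wh{\Lambda'}$ are $E_n$ maps. For the second, we may restrict to $\mb P_n\Lambda_n$ by connectivity. The maps $\Lambda_n \to B_n$ and $\Lambda'' \to S \vee Y$ are $E_n$ maps, so we are reduced to showing that the projection $B_n \to S \vee Y$ commutes with the actions of $\mb P_n$ up to homotopy. This follows from Lemmas~\ref{lem:trivial} and \ref{lem:null}.
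\end{proof}

Propositions~\ref{prop:enfails} and \ref{prop:enexists} prove the second part of Theorem~\ref{thm:main}.

\end{document}
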